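\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\def\quot#1#2{#1/\!\!/#2}
\def\C{\mathbb C}
\def\O{\mathcal O}
\def\NN{\mathcal N}
\def\lie#1{{\mathfrak #1}}
\def\lieg{\lie g}
\def\lieA{\lie A}
\def\inv{^{-1}}
\def\phi{\varphi}
\def\pr{{\operatorname{pr}}}
\def\GL{\operatorname{GL}}
\def\codim{\operatorname{codim}}
\def\rank{\operatorname{rank}}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title{Fixed point sets and Luna strata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L30, 20G20}
\keywords{Luna strata, vector fields, fixed points}

\begin{document}

\begin{abstract}
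Let $X$ be a smooth irreducible affine $G$-variety, with $G$ reductive, and let $Z=\quot XG$. Schwarz proved that if all vector fields on $Z$ lift to $X$, then the automorphisms of $Z$ permute the Luna strata. We give a short proof which uses neither the slice theorem nor any previously known property of the strata. It also applies to holomorphic automorphisms. We then give direct proofs of the lifting results from which Schwarz concluded that the stratification is intrinsic for almost all modules.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$, although outside of Remark \ref{rem:hol} any algebraically closed field of characteristic zero would do. Let $G$ be a reductive group, possibly disconnected, acting on a smooth irreducible affine variety $X$. Let $\pi\colon X\to Z:=\quot XG$ be the quotient, so that $\O(Z)=\O(X)^G$. Recall from \cite{PV} that each fiber of $\pi$ contains exactly one closed orbit, that closed $G$-stable sets have closed images, and that closed orbits have reductive isotropy groups. Write $Z_{(H)}$ for the set of points whose closed orbit has isotropy groups conjugate to $H$. The \emph{strata\/} of $Z$ are the irreducible components of the sets $Z_{(H)}$. Following Kuttler and Reichstein \cite{KR}, we call the stratification \emph{intrinsic\/} if every automorphism of $Z$ permutes the strata.

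For an affine variety $Y$, write $\lieA(Y)$ for the vector fields on $Y$, that is, the derivations of $\O(Y)$. Restriction to the invariants gives a map $\pi_*\colon\lieA(X)^G\to\lieA(Z)$. Our aim is a simple proof of the main theorem of Schwarz \cite{Sch13}.

\begin{theorem}\label{thm:main}
Suppose that $\pi_*$ maps $\lieA(X)^G$ onto $\lieA(Z)$. Then every automorphism of $Z$ permutes the strata.
\end{theorem}

Schwarz computes the tangent spaces of the strata by carrying vector fields through the \'etale maps of Luna's slice theorem \cite{Luna}. The work closest to ours is that of Grosshans and Kraft \cite{GK}; see also \cite{GSW}. They identify the invariant vector fields on a $G$-module $V$ with the semigroup of equivariant maps $V\to V$. They show that the smallest subvariety through $v$ to which these fields are tangent is the semigroup orbit of $v$. By Panyushev \cite{Pan} this is $V^{G_v}$ when $Gv$ is closed. With these methods they obtain a version of Theorem \ref{thm:main}.

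We borrow the idea of using smallest invariant subvarieties. On a general $X$ vector fields cannot be identified with self-maps, but it is enough to look at orders of vanishing. The slice theorem is replaced by the semicontinuity of the rank of a matrix. Besides the facts recalled above, the proof needs only complete reducibility, an equivariant embedding of $X$ in a module, and the smoothness of fixed point sets.

The applications in \cite{Sch13} rest on the long papers \cite{Sch80,Sch95}. They too have short proofs.

\begin{theorem}[{\cite[Theorem 1.2]{Sch13}}]\label{thm:adjoint}
Let $G$ be connected and simple with Lie algebra $\lieg$, and let $V=r\lieg$ be the sum of $r\geq 2$ copies of $\lieg$. If $G$ has rank one, assume that $r\geq 3$. Then the stratification of $\quot VG$ is intrinsic.
\end{theorem}

The \emph{slice representation\/} at a point $x$ with closed orbit is the $G_x$-module $T_xX/T_x(Gx)$. By \cite{Luna} there are finitely many strata, and exactly one of them, the \emph{principal stratum\/} $Z_\pr$, is open. Its isotropy class is the smallest one. If this class consists of finite groups, $X$ is said to have \emph{FPIG}. Put $X_\pr=\pi\inv(Z_\pr)$, and call $X$ \emph{$k$-principal\/} if $X\setminus X_\pr$ has codimension at least $k$. Call $X$ \emph{$2$-large\/} if it has FPIG, is $2$-principal and, for each $n\geq 1$, the points with $n$-dimensional isotropy group have codimension at least $n+2$.

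\begin{theorem}[{\cite[Theorem 1.3]{Sch13}}]\label{thm:lift}
Let $X$ have FPIG. Each of the following conditions implies that $\pi_*$ is surjective, and so that the stratification is intrinsic.
\begin{enumerate}
\item $X$ is $2$-principal and its slice representations are all orthogonal.
\item $X$ is $3$-principal.
\item $X$ is $2$-large.
\end{enumerate}
\end{theorem}

The last result is \cite[Corollary 11.6]{Sch95}, in the form \cite[Theorem 1.4]{Sch13}, with an explicit bound.

\begin{theorem}\label{thm:most}
Let $G$ be connected and semisimple of dimension $d>0$, with Weyl group of order $w$. Let $V$ be a $G$-module such that $\lieg$ acts faithfully on each irreducible summand. If $\dim V\geq 2wd(d+1)$, then $V$ is $2$-large. In particular, the stratification is intrinsic for all but finitely many isomorphism classes of such modules.
\end{theorem}

Theorem \ref{thm:main} is proved in \S\ref{sec:strata}, which is independent of the later sections. The slice theorem first appears in \S\ref{sec:lift}, where we prove Theorem \ref{thm:lift}. The remaining two theorems are proved in \S\ref{sec:modules}.

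\section{Recovering the stratification}\label{sec:strata}

Let $E$ be a $G$-vector bundle on $X$. For $y\in X$, let $E(y)\subset E_y$ be the space of values at $y$ of the invariant sections of $E$. The function $y\mapsto\dim E(y)$ is $G$-invariant. It is lower semicontinuous, since sections which are linearly independent at a point remain so nearby. The following lemma is well known; for trivial bundles see \cite{Pan}.

\begin{lemma}\label{lem:values}
We have $E(y)\subset (E_y)^{G_y}$, with equality if $Gy$ is closed.
\end{lemma}

\begin{proof}
Evaluation at $y$ identifies the invariant sections over $Gy$ with $(E_y)^{G_y}$. If $Gy$ is closed, then $\Gamma(X,E)\to\Gamma(Gy,E)$ is surjective because $X$ is affine. It remains surjective on invariants because $G$ is reductive.
\end{proof}

Let $z\in Z$, let $x$ lie on the closed orbit over $z$, and put $H=G_x$. Since $H$ is reductive, $X^H$ is smooth and $T_y(X^H)=(T_yX)^H$ for $y\in X^H$ \cite{Fog}. (An $H$-stable complement to $\lie m_y^2$ in $\lie m_y$ gives formal coordinates in which $H$ acts linearly.) Let $F_x$ be the component of $X^H$ through $x$, and set
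$$
M_z:=\overline{\pi(F_x)}.
$$
This irreducible set depends only on $z$, since $F_{gx}=gF_x$. We show that the invariant vector fields determine the sets $M_z$, and that these sets determine the strata.

\begin{proposition}\label{prop:minimal}
$M_z$ is the smallest closed subset of $Z$ which contains $z$ and whose ideal is stable under $\pi_*\lieA(X)^G$.
\end{proposition}

\begin{proof}
If $A\in\lieA(X)^G$ and $y\in F_x$, then $A(y)\in(T_yX)^H=T_yF_x$. So $A$ preserves the ideal of invariants vanishing on $F_x$, which is the ideal of $M_z$.

Now let $J\subset\O(X)^G$ be a stable ideal vanishing at $z$, and suppose that $J$ does not vanish on $F_x$. Choose $f\in J$ such that $f|_{F_x}$ vanishes at $x$ to the least possible order $m\geq 1$. Its leading form has a nonzero derivative in some direction $v\in T_xF_x=(T_xX)^H$. By Lemma \ref{lem:values} there is an $A\in\lieA(X)^G$ with $A(x)=v$. Then $Af\in J$, and $(Af)|_{F_x}$ has order $m-1$, a contradiction.
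\end{proof}

\begin{proposition}\label{prop:strata}
The strata are the classes of the equivalence relation $M_z=M_{z'}$.
\end{proposition}

\begin{proof}
Embed $X$ as a closed $G$-stable subvariety of a $G$-module $V$, and let $z$, $x$ and $H$ be as above. Apply Lemma \ref{lem:values} to $E=X\times V$. For $y\in F_x$ we have $E(y)\subset V^H$, with equality at $x$ and hence on a dense open set $F'\subset F_x$. Let $y\in F'$. Since $x\in V^H$, there is an equivariant morphism $\psi\colon X\to V$ with $\psi(y)=x$. Thus $H\subset G_y\subset G_x=H$. Moreover, $\psi$ maps every orbit in $\overline{Gy}$ onto the closed orbit $Gx$. None of these orbits can have smaller dimension than $Gy$, so $Gy$ is closed. Hence $\pi(F')\subset Z_{(H)}$. In particular, $Z_{(H)}$ contains a dense open subset of $M_z$, so that $M_z$ determines the class $(H)$.

The sets $M_z\cap Z_{(H)}$, $z\in Z_{(H)}$, are therefore irreducible. They are closed in $Z_{(H)}$ and cover it. There are finitely many of them, since $X^H$ has finitely many components. It remains to show that
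\begin{equation}\label{eq:same}
z'\in M_z\cap Z_{(H)}\quad\Longrightarrow\quad M_{z'}=M_z,
\end{equation}
for then these sets are the equivalence classes in $Z_{(H)}$ and, being disjoint, are its irreducible components. If $X^H$ is connected, as it is when $X$ is a module, \eqref{eq:same} is obvious.

In general, $M_{z'}\subset M_z$ by Proposition \ref{prop:minimal}, and we compare dimensions. The fiber of $\pi|_{F'}$ through $y$ is $F'\cap N_G(H)y$, which is open in $N_G(H)y\subset X^H$. So
$$
\dim M_z=\dim F_x-\dim N_G(H)/H.
$$
Choose $x'$ on the closed orbit over $z'$ with $G_{x'}=H$. The same formula holds for $z'$ and $x'$. The closed $G$-stable set $\overline{GF'}$ maps onto $M_z$, so it contains $x'$. Now take for $E$ the normal bundle of $X$ in $V$. By Lemma \ref{lem:values}, $\dim E(y)$ equals $\dim V^H-\dim F_x$ for $y\in GF'$, and it equals $\dim V^H-\dim F_{x'}$ for $y=x'$. Semicontinuity gives $\dim F_{x'}\geq\dim F_x$. Hence $\dim M_{z'}\geq\dim M_z$, and \eqref{eq:same} follows.
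\end{proof}

\begin{corollary}[= Theorem \ref{thm:main}]
If $\pi_*$ is surjective, then every automorphism $\phi$ of $Z$ permutes the strata.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:minimal}, $M_z$ is the smallest closed set through $z$ whose ideal is stable under all derivations of $\O(Z)$. Thus $\phi(M_z)=M_{\phi(z)}$. Now apply Proposition \ref{prop:strata}.
\end{proof}

\begin{remark}
Since $F_x$ is connected and $H$ is reductive, the $H$-modules $T_yX$, $y\in F_x$, are isomorphic. So all points of $F'$ have the same slice representation, and $M_z$ determines it. Thus one obtains the same strata if closed orbits are sorted by their slice representations, as in \cite{Luna}. The partition in Proposition \ref{prop:strata} is the analogue, for invariant vector fields, of the partition of a Poisson variety into the symplectic cores of Brown and Gordon \cite{BG}.
\end{remark}

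\begin{remark}\label{rem:hol}
We also recover the holomorphic statement \cite[Remark 2.4]{Sch13}. Assume that $\pi_*$ is surjective. Let $J_z$ consist of the holomorphic functions $f$ on $Z$ such that $(D_1\cdots D_kf)(z)=0$ for all $k\geq 0$ and all germs $D_i$ of holomorphic vector fields at $z$. Vector fields on $Z$ form the kernel of a Jacobian matrix, and the analytic local ring is flat over the algebraic one. Hence $\lieA(Z)$ generates the module of these germs, and by the Leibniz rule it suffices to take $D_i\in\lieA(Z)$. The proof of Proposition \ref{prop:minimal} then shows that $f\in J_z$ if and only if $f$ vanishes on $\pi(F_x)$. This constructible set is dense in $M_z$ for the classical topology, so $M_z$ is the zero set of $J_z$. It follows that $\phi(M_z)=M_{\phi(z)}$ for every biholomorphism $\phi$ of $Z$, and $\phi$ permutes the strata.
\end{remark}

\section{Lifting vector fields}\label{sec:lift}

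We use the slice theorem \cite{Luna} in the following form. Let $Gx$ be closed, with isotropy group $H$ and slice representation $N$. Then there are an affine $G$-variety $X'$ and equivariant maps $X\leftarrow X'\to G\times^HN$ which send some point to $x$ and to $[e,0]$. Each map is the base change of an \'etale map of quotients, so it is \'etale and preserves isotropy groups and closed orbits. If $X$ has FPIG and $x\in X_\pr$, then $H$ acts trivially on $N$. So in that case $X_\pr\to Z_\pr$ is a smooth map of smooth varieties whose fibers are orbits.

Let $X_\infty$ be the closed set of points with infinite isotropy group. We reduce all three cases of Theorem \ref{thm:lift} to one criterion. The method, lifting over $X_\pr$ and then using depth, comes from \cite{Sch80,Sch95}.

\begin{proposition}\label{prop:lift}
If $X$ has FPIG, is $2$-principal and $\codim X_\infty\geq 3$, then $\pi_*$ is surjective.
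\end{proposition}

\begin{proof}
On $U:=X\setminus X_\infty$ the action gives an exact sequence of vector bundles
$$
0\to U\times\lieg\to TU\to Q\to 0.
$$
Over $X_\pr\subset U$ the map $d\pi$ identifies $Q$ with $\pi^*TZ_\pr$. So $D\in\lieA(Z)$ defines a section of $Q$ over $X_\pr$. It extends to $U$, since the complement has codimension at least two. On a smooth variety, local cohomology of $\O$ vanishes in degrees below the codimension of the support \cite[Theorem 3.8]{Har}. As $X$ is affine, we get $H^1(U,\O)=H^2_{X_\infty}(X,\O)=0$. Hence our section comes from a vector field $A$ on $U$, and $A$ extends to $X$. By construction $Af=Df$ for all $f\in\O(X)^G$. The same holds for the image of $A$ in $\lieA(X)^G$ under the Reynolds operator.
\end{proof}

The next lemma takes the place of the lifting theorem of \cite{Sch80}. It begins with a standard estimate for the null cone $\NN(W)$, the common zero set of the homogeneous invariants of positive degree; compare \cite[\S 10]{Sch80}.

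\begin{lemma}\label{lem:orth}
Let $H$ be reductive, and let $W$ be an orthogonal $H$-module which has FPIG and is $2$-principal. Then $\NN(W)\cap W_\infty$ has codimension at least three in $W$.
\end{lemma}

\begin{proof}
We may assume that $H$ is infinite. Let $T$ be a maximal torus, and put
$$
\ell=\dim T\geq 1,\qquad m=\dim W^T,\qquad q=\dim\quot WH=\dim W-\dim H.
$$
By the Hilbert--Mumford criterion \cite{PV}, $\NN(W)$ is a finite union of sets $H^0W_{\lambda>0}$. Here $W_{\lambda>0}$ is the sum of the positive weight spaces of a one-parameter subgroup $\lambda$ of $T$. This subspace is stable under a Borel subgroup of $H^0$, and its dimension is at most $(\dim W-m)/2$ because $W\simeq W^*$. Therefore
$$
\codim\NN(W)\geq\dim W-\frac{\dim W-m}2-\frac{\dim H-\ell}2=\frac{q+m+\ell}2,
$$
and all three fractions are integers. We are done unless $q+m+\ell\in\{2,4\}$.

Since $W$ is $2$-principal, every regular function on $(\quot WH)_\pr$ extends to the normal affine variety $\quot WH$. So the nonprincipal locus of $\quot WH$ contains no divisor. This locus is a cone containing the vertex, hence $q\geq 2$.

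Suppose that $q=2$. Then the locus is the vertex alone, so every vector outside $\NN(W)$ has finite isotropy group. For each weight $\mu$ of $T$ in $W$, the space $W_\mu+W_{-\mu}$ contains a nonisotropic vector. It lies outside $\NN(W)$ and is fixed by $\ker\mu$. So every $\ker\mu$ is finite. This forces $\ell=1$ and $m=0$, and then $q+m+\ell=3$, a contradiction.

The only case left is $(q,m,\ell)=(3,0,1)$. If $H^0=T$, then $\dim W=4$ and $W_\infty=W^T=0$, and the lemma holds. Otherwise $W$ is a six-dimensional orthogonal $\lie{sl}_2$-module without zero weight. Its irreducible summands are even-dimensional and symplectic, so they occur with even multiplicity. Then $4$ divides $\dim W$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
By Proposition \ref{prop:lift} it is enough to show that $\codim X_\infty\geq 3$. In case (2) this holds because $X_\infty\subset X\setminus X_\pr$. In case (3) it follows from the definition.

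In case (1), let $Gx$ be closed with isotropy group $H$, and write the slice representation as $N=N^H\oplus W$. Then $W$ is orthogonal. By the slice theorem it has FPIG and is $2$-principal near $0$, hence everywhere by homogeneity. Under the maps of the slice theorem, $X_\infty\cap\pi\inv(Z_{(H)})$ corresponds to
$$
G\times^H\bigl(N^H\times(\NN(W)\cap W_\infty)\bigr).
$$
This set has codimension at least three by Lemma \ref{lem:orth}. Since there are finitely many strata, $\codim X_\infty\geq 3$.
\end{proof}

\section{Adjoint modules and large modules}\label{sec:modules}

Let $G$ be connected and semisimple, and let $V$ be a $G$-module with finite kernel. Dividing by the kernel affects none of our assertions, so we assume that $G\subset\GL(V)$. Fix a maximal torus $T$. For a one-parameter subgroup $\lambda$ of $T$, let $V_{\lambda\geq 0}$ be the sum of its nonnegative weight spaces. Put
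$$
B_1=\bigcup_{\lambda\neq 1}GV_{\lambda\geq 0},\qquad B_2=\bigcup_{1\neq s\in T}GV^s.
$$
Only finitely many subspaces occur here, since each is a sum of weight spaces of $T$. By the Hilbert--Mumford criterion, a vector outside $B_1$ has a closed orbit and a finite isotropy group. If it also lies outside $B_2$, then this group is trivial, because elements of finite order are conjugate into $T$. This proves the following.

\begin{lemma}\label{lem:bad}
We have $V_\infty\subset B_1$. If $B_1$ and $B_2$ have codimension at least two, then $V$ has FPIG and is $2$-principal.\qed
\end{lemma}

For $V=r\lieg$, the description of $B_1$ by parabolic subalgebras goes back to Richardson \cite{Ric}.

\begin{proof}[Proof of Theorem \ref{thm:adjoint}]
Here $V_{\lambda\geq 0}=r\lie p$, where $\lie p$ is the Lie algebra of a proper parabolic subgroup $P\supset T$. Since $r\lie p$ is $P$-stable, the set $G(r\lie p)$ is closed and irreducible of codimension at least $(r-1)\dim G/P$. This number is at least two, because $G/P$ can be a curve only if $G$ has rank one.

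Choose a Borel subgroup between $T$ and $P$. Let $e$ be a sum of nonzero root vectors, one for each simple root, and let $h\in\lie t$ be regular. Then $(h,e,0,\dots,0)\in r\lie p$ has finite isotropy group. So $V_\infty$ meets each $G(r\lie p)$ in a proper closed subset, and $\codim V_\infty\geq 3$.

If $1\neq s\in T$, then $V^s=r\lieg^s$ is stable under the centralizer of $s$. Hence $GV^s$ has codimension at least $(r-1)\dim\lieg/\lieg^s$. This is at least two, since $s$ is nontrivial on some pair of roots $\pm\alpha$. Now apply Lemma \ref{lem:bad}, Proposition \ref{prop:lift} and Theorem \ref{thm:main}.
\end{proof}

The next proof bounds the rank of an element by means of its conjugates. This is a familiar device in the study of generic isotropy groups; see for example \cite{GG}. For other arguments that most modules are large, see \cite[\S 11]{Sch95} and \cite[\S 3]{HSS}.

\begin{proof}[Proof of Theorem \ref{thm:most}]
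Let $0\neq\xi\in\lieg$. The conjugates of $\xi$ span a nonzero ideal of $\lieg$, which by hypothesis annihilates no nonzero vector of $V$. At most $d$ conjugates suffice to span it, so
\begin{equation}\label{eq:rank}
\rank\xi\geq\frac{\dim V}d\geq 2w(d+1).
\end{equation}

Let $\lambda\neq 1$. By \eqref{eq:rank}, at least $2w(d+1)$ weights of $V$, counted with multiplicity, are nonzero on $\lambda$. A Weyl group orbit of weights has at most $w$ elements, all of the same multiplicity, and their sum is zero. So if one of them is nonzero on $\lambda$, then one of them is negative on $\lambda$. It follows that $\codim V_{\lambda\geq 0}\geq 2d+2$, and $\codim B_1\geq d+2$.

If $s\in T$ is not central, choose $\eta\in\lieg$ such that $\xi:=s\eta s\inv-\eta\neq 0$. Since $\xi s=(s-1)\eta-\eta(s-1)$, we have $\rank\xi\leq 2\codim V^s$. As $w\geq 2$, \eqref{eq:rank} gives $\codim V^s\geq 2d+2$, so $\codim GV^s\geq d+2$. If $s\neq 1$ is central, then $GV^s=V^s$ is a proper submodule. It has codimension at least two, because $V$ has no one-dimensional summand.

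By Lemma \ref{lem:bad}, $V$ has FPIG, is $2$-principal and satisfies $\codim V_\infty\geq d+2$. So $V$ is $2$-large, and Theorem \ref{thm:lift} applies. Finally, by Weyl's dimension formula, $G$ has only finitely many modules of any given dimension.
\end{proof}

\end{document}
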